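\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\pU}{\partial\mathbf{U}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\Phom}{\Phi^{\mathrm{hom}}}
\newcommand{\tsol}{\tau_{\mathrm{sol}}}
\newcommand{\dd}{\mathrm{d}}

\title[A short proof of the flow-type scaling limit]
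{A short proof of the flow-type scaling limit for random growth with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dembo and Yang considered an interface that grows by bumps of size $\e$, placed by a reflecting Brownian motion each time it gains boundary local time $\delta$. They proved convergence to a deterministic geometric flow whenever $\e\ll\delta\ll1$. We give a short proof of this theorem under the same hypotheses. The main step is one martingale computation, with a corrector that solves a Neumann problem. It replaces the time averaging, coupling and heat kernel estimates of the original proof, and shows that the error is at most of order $\delta+\sqrt{\e/\delta}$.
\end{abstract}

\maketitle

\section{Introduction}

In a growth model with memory, a particle enlarges the domain in which it moves, and the new shape of the domain changes the later motion of the particle. When the particle is much faster than the interface, one expects the interface to feel only the particle's equilibrium distribution. Dembo, Groisman, Huang and Sidoravicius \cite{DGHS} proved such an averaging principle for star-shaped domains. Dembo and Yang \cite{DY} then treated general smooth domains, with a particle that typically moves only a short distance between consecutive bumps.

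The proof in \cite{DY}, which is the only one we know of, compares the particle on short time intervals with a second particle whose domain is frozen. This creates two tasks.
\begin{enumerate}
\item The two particles must be coupled. This requires comparing the paths, local times and inverse local times of reflecting Brownian motions in different metrics \cite[Section 8]{DY}.
\item The frozen particle must equilibrate. This uses a spectral gap, heat kernel bounds on the boundary and the Kipnis--Varadhan inequality \cite[Section 7]{DY}.
\end{enumerate}
We show that both tasks can be avoided. We add to the interface a correction of size $\e/\delta$, chosen so that the mean of \emph{each single jump} is the homogenized one, up to a small error. Doob's and Gronwall's inequalities then give the main theorem of \cite{DY}, together with a rate (Theorem \ref{thm:main}). The effect of the changing metric is controlled by the identity $A^{-1}-B^{-1}=A^{-1}(B-A)B^{-1}$. The main outside inputs are It\^o's formula and the classical solvability of the Dirichlet and Robin problems. No result of \cite{DY} is used.

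The corrector method is not new. It goes back at least to Papanicolaou, Stroock and Varadhan \cite{PSV}, and M\'etivier and Priouret \cite{MP} used it for recursions with state-dependent Markov noise. Our scheme is closest to that of Luczak and Norris \cite{LN}. Their theorems concern countable chains with a finite-dimensional slow variable, and they control the corrector by coupling, so they do not apply here. The generator of the boundary trace of reflecting Brownian motion is well known to be the Dirichlet-to-Neumann operator \cite{SU,Hsu}. This fact is also used in \cite{DY}, and the inverse of this operator governs the fluctuations of a related model in \cite{DY2}. What makes the present proof short is that we invert this operator, rather than the generator of the jump chain. The resulting corrector does not depend on $\e$ or $\delta$, and is Lipschitz in the interface. The final Sobolev and Gronwall steps are like those of \cite[Section 6]{DY}.

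\subsection{Notation}
Fix $d\geq1$ and a compact connected domain $\bU\subseteq\R^d$ with smooth boundary and inward unit normal $\nu$. The norm of $\sC^{10}(\pU,\R^d)$ is denoted by $\|\cdot\|$. For a measure $\mu$, put $\mu(f)=\int f\,\dd\mu$. Both $a\lesssim b$ and $a=\mathrm{O}(b)$ mean $|a|\leq Cb$. The constant $C$ may depend on the fixed data of the model and on the time horizon, but not on $\e$, $\delta$ or the position of the particle.

\section{Main results}

\subsection{The macroscopic flow equation}
Let $\sO$ be the set of $\sC^{10}$ embeddings $\pU\to\R^d$. It is open in $\sC^{10}(\pU,\R^d)$ \cite[Chapter 2]{Hir}. For $\Phi\in\sO$, let $\mathsf{h}^\Phi$ be the pullback of the Euclidean metric to $\pU$, and let $\bT^\Phi$ be its Riemannian measure, normalized to have mass one. Let $\mathsf{n}^\Phi(y)$ be the unit normal at $\Phi(y)$ that points out of the compact region bounded by $\Phi(\pU)$.

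Following \cite[Definition 2.1]{DY}, let $\langle\Phi,\Psi\rangle$ be $\|\Phi-\Psi\|$ plus the $\sC^9$ distance between $(\mathrm{Jac}\,\Phi)^{-1}$ and $(\mathrm{Jac}\,\Psi)^{-1}$. The Jacobians are square matrices, computed in fixed local orthonormal frames of $\pU$ and the Gram--Schmidt orthonormalizations of their images. By Lemma \ref{lem:geometry} below, this metric is locally equivalent to the norm distance. Smooth embeddings are dense in $\sO$, and the limit of a $\langle\cdot,\cdot\rangle$-Cauchy sequence has injective differential. So $\sO$ is the space called $\sC^{10}_{\simeq}(\pU,\R^d)$ in \cite{DY}.

Fix a smooth kernel $\sK:\pU\times\pU\to[0,\infty)$ and $\Phi^{\mathrm{init}}\in\sO$. The flow equation is
\begin{equation}\label{eq:flow}
\Phom_t=\Phi^{\mathrm{init}}+\int_0^t V(\Phom_s)\,\dd s,
\qquad
V(\Phi)(x):=\int_{\pU}\sK(x,y)\,\mathsf{n}^\Phi(y)\,\bT^\Phi(\dd y).
\end{equation}
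The next statement is \cite[Theorems 2.2 and 2.3]{DY}. We include its proof for completeness.

\begin{theorem}\label{thm:flow}
Equation \eqref{eq:flow} has a unique maximal solution in $\sO$, defined on $[0,\tsol)$ for some $\tsol\in(0,\infty]$. If $\tsol<\infty$, then $\Phom_t$ converges in $\sC^{10}$ as $t\uparrow\tsol$ to a map that is not an embedding.
\end{theorem}

\subsection{The microscopic random growth model}
Write $r=\mathrm{dist}(\cdot,\pU)$. As in \cite{DY}, assume that $\bU$ has a collar of length $3$. Thus the nearest boundary point and $r$ identify $\mathbf{C}_\ell:=\{r\leq\ell\}\subseteq\bU$ with $\pU\times[0,\ell]$ for $\ell\leq3$. Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$. Given a background metric $\mathsf{g}_0$ on $\bU$, set
\begin{equation}\label{eq:metric}
\mathsf{g}^\Phi:=(1-\chi(r))\,(\dd r^2+\mathsf{h}^\Phi)+\chi(r)\,\mathsf{g}_0 .
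\end{equation}
For every $\Phi$, the inward unit normal of $\mathsf{g}^\Phi$ is $\nu=\partial_r$, and the induced metric on $\pU$ is $\mathsf{h}^\Phi$. Let $\Delta^\Phi$ be the Laplace--Beltrami operator of $\mathsf{g}^\Phi$.

\begin{remark}\label{rem:metric}
The formula in \cite[Definition 2.4]{DY} is \eqref{eq:metric}, with $\mathsf{g}_0$ equal to $\dd r^2+\mathsf{h}^{\mathrm{Id}}$ on $\mathbf{C}_1$ and Euclidean elsewhere. That paper treats the metric as smooth across $\{r=1\}$, although the two pieces need not match when $\pU$ is curved. We cover both readings. In the body of the paper, $\mathsf{g}_0$ is any smooth metric. Appendix \ref{sec:appendix} shows that the result persists if the jump is kept.
\end{remark}

Let $\mathbf{x}$ be Brownian motion in $(\bU,\mathsf{g}^\Phi)$, started at $z\in\pU$ and reflected along $\nu$, and let $\mathbf{L}$ be its boundary local time (see \cite{LS} for the construction). By It\^o's formula, for $v\in\sC^2(\bU)$,
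\begin{equation}\label{eq:ito}
v(\mathbf{x}_t)-\frac12\int_0^t\Delta^\Phi v(\mathbf{x}_a)\,\dd a-\int_0^t\partial_\nu v(\mathbf{x}_a)\,\dd\mathbf{L}_a
\quad\text{is a martingale.}
\end{equation}
(Another normalization of $\mathbf{L}$ would only multiply $\delta$ below by a constant.) For $s\geq0$, let $\theta_s=\inf\{t\geq0:\mathbf{L}_t=s\}$, which is finite by Lemma \ref{lem:dtn}. Let $\bT^{\Phi,s}_z$ be the law of $\mathbf{x}_{\theta_s}\in\pU$.

\begin{definition}\label{def:model}
Fix $\e,\delta>0$. The process $(\mathbf{z}^\e_t,\Phi^\e_t)$ starts with $\Phi^\e_0=\Phi^{\mathrm{init}}$ and any $\mathbf{z}^\e_0\in\pU$. It changes only at the times $t_1<t_2<\cdots$ of a Poisson process of rate $\e^{-1}$. At such a time, from the state $(z,\Phi)$, it samples $y$ from $\bT^{\Phi,\delta}_z$ and moves to $(y,\mathscr{T}^{\e,y}\Phi)$, where
\[
\mathscr{T}^{\e,y}\Phi:=\Phi+\e\,\sK(\cdot,y)\,\mathsf{n}^\Phi(y).
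\]
The process is stopped at the first time $\tsol^\e$ at which $\Phi^\e_t\notin\sO$.
\end{definition}

\subsection{Convergence $\Phi^\e\to\Phom$}
The last sentence of the following theorem is \cite[Theorem 2.6]{DY}.

\begin{theorem}\label{thm:main}
For each $\tau\in(0,\tsol)$ there are $C,\e_0>0$ such that, whenever $\e\leq\e_0$, $\e\leq\delta\leq1$ and $0<\eta\leq1$,
\begin{equation}\label{eq:rate}
\mathbf{P}\Big(\tsol^\e\leq\tau\ \text{ or }\ \sup_{t\leq\tau}\,\langle\Phi^\e_t,\Phom_t\rangle\geq\eta\Big)
\leq\frac{C}{\eta^2}\Big(\delta^2+\frac{\e}{\delta}\Big).
\end{equation}
In particular, if $\delta\to0$ and $\delta/\e\to\infty$ as $\e\to0$, then $\tsol^\e\wedge\tsol\to\tsol$ in probability, and $\Phi^\e\to\Phom$ in probability in the Skorokhod space $\mathscr{D}([0,\tsol),\sO)$.
\end{theorem}

\subsubsection{Proof sketch for Theorem \ref{thm:main}}
Fix $x$. A jump of the particle from $z$ to $y$ moves $\Phi(x)$ by $\e b(y)$, where $b=\sK(x,\cdot)\mathsf{n}^\Phi$. The mean of this move is about $\e b(z)$, while the flow calls for $\e\bT^\Phi(b)$. So we solve
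\[
\Delta^\Phi u=0\ \text{ in }\bU,\qquad \partial_\nu u=\bT^\Phi(b)-b\ \text{ on }\pU .
\]
By \eqref{eq:ito}, the mean of $u(y)-u(z)$ is about $\delta(\bT^\Phi(b)-b(z))$. Hence $\Phi(x)+\frac{\e}{\delta}u(z)$ has the desired drift. The jump also changes $u$ by $\mathrm{O}(\e)$, but over $\e^{-1}$ jumps this costs only $\mathrm{O}(\e/\delta)$.

\subsection{Organization of the paper}
Section \ref{sec:hom} states the homogenization estimate. Sections \ref{sec:flow} and \ref{sec:main} prove Theorems \ref{thm:flow} and \ref{thm:main}, and Section \ref{sec:homproof} proves the estimate. Appendix \ref{sec:appendix} is needed only for the discontinuous metric of Remark \ref{rem:metric}.

\section{Homogenization}\label{sec:hom}

Fix $\tau\in(0,\tsol)$. For $\rho\in(0,1]$, define a tube around the limit path and a stopping time:
\begin{align*}
\sN&:=\{\Phi:\|\Phi-\Phom_t\|\leq2\rho\text{ for some }t\leq\tau\},\\
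\sigma&:=\tau\wedge\inf\{t\in[0,\tau]:\|\Phi^\e_t-\Phom_t\|\geq\rho\}.
\end{align*}
The path $\{\Phom_t:t\leq\tau\}$ is compact, so we may take $\rho$ small enough that $\sN\subseteq\sO$. Given $\rho$, choose $\e_0>0$ with $\e_0\sup_y\|\sK(\cdot,y)\|_{\sC^{10}}\leq\rho$. From now on, $\e\leq\e_0$ and $\e\leq\delta\leq1$. Every bump then has norm at most $\rho$, so
\begin{equation}\label{eq:tube}
\Phi^\e_t\in\sN\quad\text{and}\quad\mathscr{T}^{\e,y}\Phi^\e_t\in\sN
\qquad\text{for all }t<\sigma,\ y\in\pU.
\end{equation}
In particular, $\Phi^\e_\sigma\in\sN$ and $\sigma<\tsol^\e$. For $t\leq\sigma$, the error in the flow equation is
\begin{equation}\label{eq:error}
\mathsf{R}_t:=\Phi^\e_t-\Phi^{\mathrm{init}}-\int_0^tV(\Phi^\e_s)\,\dd s .
\end{equation}

\begin{prop}\label{prop:hom}
If $\rho$ is small enough, independently of $\e$ and $\delta$, then
\[
\E\sup_{t\leq\sigma}\|\mathsf{R}_t\|^2\lesssim\delta^2+\e/\delta .
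\]
\end{prop}

\section{Proof of Theorem \ref{thm:flow}}\label{sec:flow}

\subsection{Preliminary regularity estimates}
We use two elementary facts about locally Lipschitz maps from $(\sO,\|\cdot\|)$ to Banach spaces.
\begin{itemize}
\item[(L1)] If $\Phi\mapsto A^\Phi$ is a locally Lipschitz family of invertible bounded operators, then so is $\Phi\mapsto(A^\Phi)^{-1}$. Indeed, the inverses are locally bounded by the Neumann series, and $A^{-1}-B^{-1}=A^{-1}(B-A)B^{-1}$.
\item[(L2)] A locally Lipschitz map is bounded and Lipschitz on $\sN$ if $\rho$ is small. Indeed, cover the compact limit path by finitely many open balls on whose doubles the map is Lipschitz. For small $\rho$ these balls cover $\sN$. Two points of $\sN$ closer than the smallest radius lie in one doubled ball, and boundedness handles all other pairs.
\end{itemize}

\begin{lemma}\label{lem:geometry}
The maps sending $\Phi\in\sO$ to $\mathsf{h}^\Phi$, $\mathsf{n}^\Phi$, $(\mathrm{Jac}\,\Phi)^{-1}$ and the density of $\bT^\Phi$ are locally Lipschitz into $\sC^9$. The map $V:\sO\to\sC^{10}(\pU,\R^d)$ is bounded and locally Lipschitz.
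\end{lemma}

\begin{proof}
Work in finitely many connected charts. The metric, the inverse Jacobian and the area element $\sqrt{\det\mathsf{h}^\Phi}$ are smooth functions of the point and of the injective matrix $D\Phi$. So is $\mathsf{n}^\Phi$, which is the normalized cross product of the columns of $D\Phi$, up to a sign. This sign is locally constant in $\Phi$: nearby embeddings are joined by a linear isotopy, which extends to a compactly supported isotopy of $\R^d$ \cite[Chapter 8]{Hir} and so carries the enclosed region along. The first claim now follows from the chain rule, since the total area is positive. The second follows from the first, because $x$-derivatives of $V(\Phi)(x)$ fall only on $\sK$, while $|\mathsf{n}^\Phi|=1$ and $\bT^\Phi$ has mass one.
\end{proof}

\subsection{Proof of Theorem \ref{thm:flow}}
By Lemma \ref{lem:geometry}, the Picard--Lindel\"of theorem in the Banach space $\sC^{10}(\pU,\R^d)$ gives a unique maximal solution. It is Lipschitz in time because $V$ is bounded, so it has a limit at $\tsol$ if $\tsol<\infty$. If this limit were in $\sO$, the solution could be continued. \qed

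\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Choose $\rho$ so that Proposition \ref{prop:hom} holds and, by (L2), so that $V$ and $\Phi\mapsto(\mathrm{Jac}\,\Phi)^{-1}$ are Lipschitz on $\sN$. By \eqref{eq:flow} and \eqref{eq:error}, for $t\leq\sigma$,
\[
\|\Phi^\e_t-\Phom_t\|\leq\|\mathsf{R}_t\|+C\int_0^t\|\Phi^\e_s-\Phom_s\|\,\dd s .
\]
Gronwall's inequality gives
\[
D:=\sup_{t\leq\sigma}\,\langle\Phi^\e_t,\Phom_t\rangle
\lesssim\sup_{t\leq\sigma}\|\Phi^\e_t-\Phom_t\|
\lesssim\sup_{t\leq\sigma}\|\mathsf{R}_t\| ,
\]
and hence $\E D^2\lesssim\delta^2+\e/\delta$. If $\sigma<\tau$, then $D\geq\rho$ by right-continuity. So on the event $\{D<\rho\eta\}$ we have $\tau=\sigma<\tsol^\e$, and the event in \eqref{eq:rate} does not occur. Chebyshev's inequality now gives \eqref{eq:rate}. The two limits follow, since $\tau<\tsol$ is arbitrary and uniform convergence implies Skorokhod convergence. \qed

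\section{Proof of Proposition \ref{prop:hom}}\label{sec:homproof}

\subsection{The Dirichlet-to-Neumann operator}
Let $E_j$ be the H\"older space $\sC^{j,1/2}(\pU)$. We use the following classical result \cite[Theorems 6.14 and 6.31]{GT}, which is elementary for $d=1$. If $\mathcal{L}=a^{ij}\partial_i\partial_j+c^i\partial_i$ is uniformly elliptic with coefficients in $\sC^{0,1/2}(\bU)$, then the Dirichlet and Robin maps
\begin{align}
v&\mapsto(\mathcal{L}v,\ v|_{\pU}), & \sC^{2,1/2}(\bU)&\to\sC^{0,1/2}(\bU)\times E_2,\label{eq:dirichlet}\\
v&\mapsto(\mathcal{L}v,\ v|_{\pU}-\partial_\nu v), & \sC^{2,1/2}(\bU)&\to\sC^{0,1/2}(\bU)\times E_1,\label{eq:robin}
\end{align}
are isomorphisms. We take $\mathcal{L}=\Delta^\Phi$. For $f\in E_2$, let $H^\Phi f$ be its $\Delta^\Phi$-harmonic extension, and put
\[
\Lambda^\Phi f:=\partial_\nu H^\Phi f,\qquad P^\Phi_sf(z):=\bT^{\Phi,s}_z(f).
\]

\begin{lemma}\label{lem:dtn}
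The following hold for $\Phi\in\sO$.
\begin{itemize}
\item[(a)] The operator $\Lambda^\Phi:E_2\to E_1$ is bounded, and is locally Lipschitz in $\Phi$ in operator norm.
\item[(b)] There is a bounded operator $G^\Phi:E_1\to E_2$, locally Lipschitz in $\Phi$ in operator norm, such that $\Lambda^\Phi G^\Phi b=\bT^\Phi(b)-b$ for all $b\in E_1$.
\item[(c)] For $s\geq0$, the time $\theta_s$ is almost surely finite, and for all $f\in E_2$,
\begin{equation}\label{eq:dynkin}
P^\Phi_sf-f=\int_0^sP^\Phi_a\Lambda^\Phi f\,\dd a .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:metric} and Lemma \ref{lem:geometry}, the coefficients of $\Delta^\Phi$ are locally Lipschitz functions of $\Phi$ with values in $\sC^8(\bU)$. So the isomorphism \eqref{eq:dirichlet} is locally Lipschitz in $\Phi$. By (L1), so are $H^\Phi$ and $\Lambda^\Phi$.

(b) We pass from the Robin problem to the Neumann problem by the usual Fredholm argument (compare \cite{Nar}). Define $A^\Phi:E_2\to E_1$ by
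\[
A^\Phi f:=\bT^\Phi(f)-\Lambda^\Phi f .
\]
By \eqref{eq:robin}, the map $f\mapsto f-\Lambda^\Phi f$ is an isomorphism $E_2\to E_1$. It differs from $A^\Phi$ by a compact operator, since the inclusion $E_2\subseteq E_1$ is compact. So $A^\Phi$ is invertible if it is injective. Let $S$ be the area of $\Phi(\pU)$. Green's formula in the metric $\mathsf{g}^\Phi$ gives
\begin{equation}\label{eq:green}
\bT^\Phi(\Lambda^\Phi f)=0,\qquad
S\,\bT^\Phi(f\Lambda^\Phi f)=-\int_{\bU}|\nabla H^\Phi f|^2\,\dd\mathrm{vol}.
\end{equation}
The first identity shows that $\bT^\Phi(A^\Phi f)=\bT^\Phi(f)$. Thus $A^\Phi f=0$ forces $\bT^\Phi(f)=0$ and $\Lambda^\Phi f=0$. Since $\bU$ is connected, the second identity then makes $f$ constant, so $f=0$.

Put $G^\Phi=(A^\Phi)^{-1}$, which is locally Lipschitz by (L1). If $f=G^\Phi b$, then $\bT^\Phi(f)=\bT^\Phi(b)$, and so $\Lambda^\Phi f=\bT^\Phi(b)-b$.

(c) By \eqref{eq:dirichlet}, there is $w\in\sC^2(\bU)$ with $\Delta^\Phi w=2$ and $w|_{\pU}=0$. Stopping \eqref{eq:ito} with $v=w$ gives $\E[\theta_s\wedge t]\leq\sup|w|+s\sup|\partial_\nu w|$ for all $t$. So $\theta_s<\infty$ almost surely. For $v=H^\Phi f$, the martingale \eqref{eq:ito} is bounded up to time $\theta_s$. Optional stopping and the substitution $a=\mathbf{L}_t$ give
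\[
P^\Phi_sf(z)-f(z)=\E\int_0^{\theta_s}\Lambda^\Phi f(\mathbf{x}_t)\,\dd\mathbf{L}_t
=\int_0^s\E\,\Lambda^\Phi f(\mathbf{x}_{\theta_a})\,\dd a .\qedhere
\]
\end{proof}

By (L2), we may fix $\rho$ so small that $\Lambda^\Phi$, $G^\Phi$ and $\mathsf{n}^\Phi\in(E_2)^d$ are bounded and Lipschitz functions of $\Phi\in\sN$. Then \eqref{eq:dynkin} gives
\begin{equation}\label{eq:short}
\sup_{\pU}|P^\Phi_sf-f|\lesssim s\,\|f\|_{E_2},\qquad\Phi\in\sN,\ f\in E_2 .
\end{equation}

\subsection{The corrector}
We first estimate the error for a scalar function $k$ in place of $\sK(x,\cdot)$. For $t\leq\sigma$, put
\[
R_t[k]:=\e\sum_{t_i\leq t}k(\mathbf{z}^\e_{t_i})\,\mathsf{n}^{\Phi^\e_{t_i-}}(\mathbf{z}^\e_{t_i})
-\int_0^t\bT^{\Phi^\e_s}\big(k\,\mathsf{n}^{\Phi^\e_s}\big)\,\dd s .
\]

\begin{lemma}\label{lem:corrector}
For all $k\in E_2$, we have $\E\sup_{t\leq\sigma}|R_t[k]|^2\lesssim(\delta^2+\e/\delta)\,\|k\|_{E_2}^2$.
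\end{lemma}

\begin{proof}
By linearity, assume $\|k\|_{E_2}\leq1$. Letting operators act on each coordinate, put
\[
b^\Phi:=k\,\mathsf{n}^\Phi,\qquad u^\Phi:=G^\Phi b^\Phi .
\]
Both are bounded and Lipschitz from $\sN$ to $(E_2)^d$, uniformly in $k$. Define
\[
J(z,\Phi;y):=b^\Phi(y)+\delta^{-1}\big[u^{\mathscr{T}^{\e,y}\Phi}(y)-u^\Phi(z)\big].
\]
The bracket telescopes along the process. So, for $t\leq\sigma$,
\begin{equation}\label{eq:telescope}
R_t[k]=\e\sum_{t_i\leq t}J(\mathbf{z}^\e_{t_i-},\Phi^\e_{t_i-};\mathbf{z}^\e_{t_i})
-\int_0^t\bT^{\Phi^\e_s}(b^{\Phi^\e_s})\,\dd s
-\frac{\e}{\delta}\big[u^{\Phi^\e_t}(\mathbf{z}^\e_t)-u^{\Phi^\e_0}(\mathbf{z}^\e_0)\big].
\end{equation}

We compute two moments of $J$. Let $(z,\Phi)$ be a state visited before $\sigma$, and drop the superscript $\Phi$ from $b$, $u$ and $P_s$. By \eqref{eq:tube} and the Lipschitz property of $u$,
\[
J(z,\Phi;y)=b(y)+\delta^{-1}[u(y)-u(z)]+\mathrm{O}(\e/\delta).
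\]
By Lemma \ref{lem:dtn}(b) and \eqref{eq:dynkin}, we have $P_\delta u-u=\delta\,\bT^\Phi(b)-\int_0^\delta P_ab\,\dd a$. Hence, by \eqref{eq:short},
\begin{equation}\label{eq:mean}
\begin{aligned}
\bar J(z,\Phi):=\int J(z,\Phi;y)\,\bT^{\Phi,\delta}_z(\dd y)
&=\bT^\Phi(b)+\frac1\delta\int_0^\delta(P_\delta b-P_ab)(z)\,\dd a+\mathrm{O}(\e/\delta)\\
&=\bT^\Phi(b)+\mathrm{O}(\delta+\e/\delta).
\end{aligned}
\end{equation}
Next, the function $f=|u-u(z)|^2$ is bounded in $E_2$ and vanishes at $z$. So $P_\delta f(z)\lesssim\delta$ by \eqref{eq:short}. Since $\e\leq\delta\leq1$, this gives
\begin{equation}\label{eq:variance}
Q(z,\Phi):=\int|J(z,\Phi;y)|^2\,\bT^{\Phi,\delta}_z(\dd y)\lesssim1+\delta^{-2}P_\delta f(z)\lesssim\delta^{-1}.
\end{equation}

Jumps occur at rate $\e^{-1}$, so the compensated sum
\[
M_t:=\e\sum_{t_i\leq t\wedge\sigma}J(\mathbf{z}^\e_{t_i-},\Phi^\e_{t_i-};\mathbf{z}^\e_{t_i})
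-\int_0^{t\wedge\sigma}\bar J(\mathbf{z}^\e_s,\Phi^\e_s)\,\dd s
\]
is a square-integrable martingale. Doob's inequality and \eqref{eq:variance} give
\[
\E\sup_{t\leq\tau}|M_t|^2\leq4\,\E|M_\tau|^2=4\e\,\E\int_0^\sigma Q(\mathbf{z}^\e_s,\Phi^\e_s)\,\dd s\lesssim\e/\delta .
\]
By \eqref{eq:telescope} and \eqref{eq:mean}, we have $R_t[k]=M_t+\mathrm{O}(\delta+\e/\delta)$ for $t\leq\sigma$. The lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:hom}}
By Definition \ref{def:model}, $\mathsf{R}_t(x)=R_t[\sK(x,\cdot)]$, which is smooth in $x$. Let $\mathcal{D}=(1-\Delta_{\pU})^m$, where $\Delta_{\pU}$ is the Laplacian of the fixed smooth hypersurface $\pU$ and $m$ is an integer with $2m>10+\frac{d-1}{2}$. Sobolev embedding gives $\|F\|\lesssim\|\mathcal{D}F\|_{L^2(\pU)}$ for smooth $F$. By linearity, $\mathcal{D}\mathsf{R}_t(x)=R_t[k_x]$, where $k_x:=\mathcal{D}_x\sK(x,\cdot)$ is bounded in $E_2$ uniformly in $x$. Therefore, by Lemma \ref{lem:corrector},
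\[
\E\sup_{t\leq\sigma}\|\mathsf{R}_t\|^2\lesssim\int_{\pU}\E\sup_{t\leq\sigma}|R_t[k_x]|^2\,\dd x\lesssim\delta^2+\e/\delta .
\]
This proves Proposition \ref{prop:hom}, and with it Theorem \ref{thm:main}. \qed

\appendix

\section{Technical points about a discontinuous metric}\label{sec:appendix}

The metric in the interior of $\bU$ entered the proof only through Lemma \ref{lem:dtn}. We check that this lemma, and hence Theorem \ref{thm:main}, holds when $\mathsf{g}_0$ is merely bounded, measurable and uniformly positive definite. Objects built from this metric carry a hat, and those built from the Euclidean $\mathsf{g}_0$ do not. In particular, $\hat H^\Phi f$ is the continuous weak solution of the Dirichlet problem. Both $\hat{\mathsf{g}}^\Phi$ and $\mathsf{g}^\Phi$ equal $\dd r^2+\mathsf{h}^\Phi$ on $\mathbf{C}_{1/2}$.

\emph{Parts (a) and (b).} Let $\|f\|_{E_2}\leq1$, and let $\Phi,\Psi$ range over a small ball in $\sO$. Put $v^\Phi=\hat H^\Phi f-H^\Phi f\in W^{1,2}_0(\bU)$. The Dirichlet form of $\hat{\mathsf{g}}^\Phi$ is coercive on $W^{1,2}_0(\bU)$ and Lipschitz in $\Phi$. So the Lax--Milgram theorem and (L1) give
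\[
\|v^\Phi\|_{W^{1,2}}\lesssim1,\qquad\|v^\Phi-v^\Psi\|_{W^{1,2}}\lesssim\|\Phi-\Psi\| .
\]
The odd reflection of $v^\Phi$ in $r$ is weakly harmonic for the $\sC^9$ metric $\dd r^2+\mathsf{h}^\Phi$ on $Z=\pU\times(-\frac12,\frac12)$. For $Z'\Subset Z''\Subset Z$, interior regularity \cite[Chapters 6, 8 and 9]{GT} gives
\[
\|v\|_{\sC^{3,1/2}(Z')}\lesssim\|v\|_{L^2(Z'')}+\|\Delta^\Phi v\|_{\sC^{1,1/2}(Z'')}
\]
for every $v\in W^{1,2}(Z)$ for which the right side is finite. Apply this first to $v^\Phi$. Then apply it to $v^\Phi-v^\Psi$, using $\Delta^\Phi(v^\Phi-v^\Psi)=(\Delta^\Psi-\Delta^\Phi)v^\Psi$. We find that $\hat H^\Phi f\in\sC^2(\mathbf{C}_{1/4})$, and that
\[
\hat\Lambda^\Phi-\Lambda^\Phi:f\mapsto\partial_rv^\Phi|_{r=0}
\]
is bounded $E_2\to E_2$ and locally Lipschitz in $\Phi$. This proves (a). It also shows that $\hat A^\Phi-A^\Phi$ is compact $E_2\to E_1$. The identities \eqref{eq:green} remain valid, since $\hat H^\Phi f$ is weakly harmonic and is $\sC^2$ near $\pU$. So the proof of (b) applies.

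\emph{Part (c).} The reflecting motion alternates between two kinds of stages. From $\pU$ until it reaches $\{r=\frac14\}$, it moves as in the smooth case. From there until it returns to $\pU$, it gains no local time and follows the diffusion generated by $\frac12\hat\Delta^\Phi$. Up to a bounded time change, this is the diffusion of a uniformly elliptic operator in divergence form. Started at an interior point $p$, such a diffusion reaches $\pU$ in finite time, at a point $Y$ with $\E f(Y)=\hat H^\Phi f(p)$ \cite{CZ}.

In the stages of the first kind, $r(\mathbf{x})$ is a one-dimensional reflecting Brownian motion. The local times gained in these stages are therefore independent, identically distributed and positive. So $\theta_s$ is reached after finitely many stages. The process
\[
\hat H^\Phi f(\mathbf{x}_{t\wedge\theta_s})-\int_0^{t\wedge\theta_s}\hat\Lambda^\Phi f(\mathbf{x}_a)\,\dd\mathbf{L}_a
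\]
is bounded. Its increment over each stage has mean zero, by \eqref{eq:ito} for the first kind and by the exit formula for the second. Summing over stages, bounded convergence and the substitution used in Lemma \ref{lem:dtn} give \eqref{eq:dynkin}. \qed

\begin{thebibliography}{99}

\bibitem{CZ} Z.-Q. Chen and Z. Zhao, Diffusion processes and second order elliptic operators with singular coefficients for lower order terms, \emph{Math. Ann.} 302 (1995), 323--357.

\bibitem{DGHS} A. Dembo, P. Groisman, R. Huang and V. Sidoravicius, Averaging principle and shape theorem for a growth model with memory, \emph{Comm. Pure Appl. Math.} 74 (2021); arXiv:1812.00726.

\bibitem{DY} A. Dembo and K. Yang, A flow-type scaling limit for random growth with memory, arXiv:2310.17572.

\bibitem{DY2} A. Dembo and K. Yang, KPZ-type equation from growth driven by a non-Markovian diffusion, arXiv:2311.16095.

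\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Hir} M. W. Hirsch, \emph{Differential Topology}, Springer, 1976.

\bibitem{Hsu} P. Hsu, On excursions of reflecting Brownian motion, \emph{Trans. Amer. Math. Soc.} 296 (1986), 239--264.

\bibitem{LS} P.-L. Lions and A.-S. Sznitman, Stochastic differential equations with reflecting boundary conditions, \emph{Comm. Pure Appl. Math.} 37 (1984), 511--537.

\bibitem{LN} M. J. Luczak and J. R. Norris, Averaging over fast variables in the fluid limit for Markov chains: application to the supermarket model with memory, \emph{Ann. Appl. Probab.} 23 (2013), 957--986.

\bibitem{MP} M. M\'etivier and P. Priouret, Th\'eor\`emes de convergence presque s\^ure pour une classe d'algorithmes stochastiques \`a pas d\'ecroissant, \emph{Probab. Theory Related Fields} 74 (1987), 403--428.

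\bibitem{Nar} G. Nardi, Schauder estimate for solutions of Poisson's equation with Neumann boundary condition, \emph{Enseign. Math.} 60 (2014), 421--435.

\bibitem{PSV} G. C. Papanicolaou, D. W. Stroock and S. R. S. Varadhan, Martingale approach to some limit theorems, in \emph{Papers from the Duke Turbulence Conference}, Duke Univ. Math. Ser. III, 1977.

\bibitem{SU} K. Sato and T. Ueno, Multi-dimensional diffusion and the Markov process on the boundary, \emph{J. Math. Kyoto Univ.} 4 (1965), 529--605.

\end{thebibliography}

\end{document}
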